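\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}
\usepackage[margin=3.4cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{conj}{Conjecture}
\renewcommand{\theconj}{\Alph{conj}}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\pso}{\mathbb{P}^3}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\coo}{\mathcal{O}}
\newcommand{\lcal}{\mathcal{L}}
\newcommand{\ideal}[1]{\mathcal{I}_{#1}}
\newcommand{\HH}{\mathrm{H}}

\begin{document}

\title[Primitive multiple lines and the maximum genus problem]
{Primitive multiple lines and the maximum genus problem: a short proof of a theorem of Beorchia, Lella and Schlesinger}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Beorchia, Lella and Schlesinger attached a family of multiple lines in $\pso$ to a weighted homogeneous polynomial $g$. They proved that these curves are primitive, and that an algebraic condition on $g$ gives them the postulation required by the maximum genus problem for locally Cohen-Macaulay curves. We give a short proof of their theorem, in any characteristic. Primitivity follows from a one-line identity, and the statement on postulation follows by taking the part of highest weight in a congruence. The two arguments are independent, and neither uses semicontinuity or divisors on nonreduced schemes.
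\end{abstract}

\maketitle

\section{Introduction}

\subsection{The maximum genus problem}
How large can the genus of a space curve of degree $d$ be, if no surface of degree less than $s$ passes through it? For smooth curves the question goes back to Halphen \cite{Hal}, and Gruson and Peskine \cite{GP} answered it when $d$ is large with respect to $s$. In this paper a \emph{curve} is a locally Cohen-Macaulay curve in the projective space $\pso$ over an algebraically closed field $k$. It may be reducible or nonreduced, but it has neither isolated nor embedded points. For such curves the following bound is due to Beorchia in characteristic zero and to Schlesinger in general. We quote it only as motivation.

\begin{thm}[\cite{Beo,Sch98}]\label{bound}
If a curve $C\subset\pso$ of degree $d$ lies on no surface of degree less than $s$, then $s\le d$, and the arithmetic genus of $C$ is at most
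\[
P(d,s)=
\begin{cases}
(s-1)d+1-\binom{s+2}{3} & \text{for } s\le d\le 2s,\\[2pt]
\binom{d-s}{2}-\binom{s-1}{3} & \text{for } d\ge 2s+1.
\end{cases}
\]
\end{thm}

\subsection{The theorem of Beorchia, Lella and Schlesinger}
To attain this bound when $d=s$, Beorchia, Lella and Schlesinger \cite{BLS} use \emph{primitive $d$-lines}. These are curves $C$ of degree $d$ that are supported on a line $L$ and lie locally on a smooth surface. For $d\ge2$ the conormal sheaf of $L$ in such a curve is isomorphic to $\coo_L(e)$ for an integer $e$, the \emph{type} of $C$. The three parts of their first conjecture can be stated together as follows.

\begin{conj}[\cite{BLS}]\label{A}
Let $d\ge5$ with $d\equiv2\pmod 3$, and let $a\in\{0,1,2\}$. Some primitive $d$-line $C$ of type $a+\frac{d-2}{3}$, with support $L$, satisfies $\HH^0(\ideal{C}(n))=\HH^0(\ideal{L}^d(n))$ for all $n\le a+d-1$.
\end{conj}

Their candidates are built from a single polynomial. Let $d=3m-1$ with $m\ge2$, and give the variables $x,y,z$ the \emph{weights} $1,2,3$. The word \emph{degree} will always refer to the usual grading. Let
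\[
g=z^m+c_1(x,y)z^{m-1}+\dots+c_m(x,y)
\]
be homogeneous of weight $3m$, with no monomial in $(x,y)^{d-1}$. A monomial of weight $3m$ that involves $z$ has degree at most $3m-2$, so $\deg g\le d-1$. Hence $G=W^{d-1}g(X/W,Y/W,Z/W)$ is a form of degree $d-1$ in the coordinates $X,Y,Z,W$ of $\pso$. Our purpose is to give a short proof of the main theorem of \cite{BLS}.

\begin{thm}[{\cite[Theorem 1.2]{BLS}}]\label{main}
Let $a\ge0$ be an integer and let $t\in k^*$. Let $L$ be the line $X=Y=0$, let $S_t$ be the surface
\[
XGZ^a-tYW^{a+d-1}=0,
\]
and let $C_t$ be the unique curve of degree $d$ on $S_t$ with support $L$.
\begin{enumerate}[\upshape(i)]
\item The curve $C_t$ is a primitive $d$-line of type $a+m-1$.
\item If no nonzero polynomial of degree $d-2$ belongs to the ideal $I=(x,y)^{d-1}+(g)$ of $k[x,y,z]$, then
\[
\HH^0\big(\ideal{C_t}(n)\big)=\HH^0\big(\ideal{L}^d(n)\big)\qquad\text{for all } n\le a+d-1.
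\]
\end{enumerate}
Consequently, if some $g$ satisfies the hypothesis of \textup{(ii)}, then Conjecture \ref{A} holds for $d=3m-1$, and for each $s\in\{d,d+1,d+2\}$ there is a curve of degree $s$ and arithmetic genus $P(s,s)$ that lies on no surface of degree less than $s$.
\end{thm}

In \cite{BLS} the coefficient of $x^{3m-3}z$ in $g$ is also assumed to be nonzero; we do not need this. That a general $g$ satisfies the hypothesis of (ii) is a separate statement, Conjecture B of \cite{BLS}, which we do not address. Sammartano and Schlesinger \cite{SS} have proved it in characteristic zero, and they deduce through Theorem \ref{main} that $P(d,d)$ is then attained for every $d$. Further multiple lines with this kind of postulation are studied in \cite{Sch24}.

As far as we know, the only earlier proof of Theorem \ref{main} is the original one. For (i), it factors the equation of $S_t$ modulo $\ideal{L}^d$ near the singular point of $S_t$ on $L$. This takes three auxiliary polynomials, built by two recursions on their coefficients so as to satisfy three congruences \cite[Lemma 3.1]{BLS}. For (ii), it shows that $\ideal{C_t}/\ideal{L}^d$ is invertible on a thickening of $L$, expresses this sheaf by a Cartier divisor read off from the factorization, specializes the divisor to $t=0$, and passes to a residual divisor \cite[Sections 2 and 4]{BLS}.

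We keep from \cite{BLS} the idea of using the weights to extract a smooth local equation from that of $S_t$. The simplification in (i) comes from inverting $z$ first. Then $g$ is a unit modulo $(x,y)^d$, and the local equation is given in closed form by the identity \eqref{identity} below. For (ii) we argue directly with polynomials: the part of highest weight of an unwanted equation of $C_t$ is $xz^a$ times an unwanted element of $I$. Passing to initial forms is a standard device \cite[\S15.8]{Eis}, and here it takes the place of the specialization in \cite{BLS}. It treats every $t$ at once and makes no use of (i).

\subsection{Plan of the paper}
Section \ref{s:prelim} recalls the basic properties of multiple lines and fixes coordinates. Parts (i) and (ii) of Theorem \ref{main} are proved in Sections \ref{s:primitive} and \ref{s:postulation}, and its last assertion in Section \ref{s:sharp}. No result of \cite{BLS} is used in the proofs.

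\section{Multiple lines on a surface}\label{s:prelim}
The facts in the next two paragraphs are standard; see \cite{BF} for the general theory.

Since a curve has no isolated or embedded points, a function that vanishes on a dense open subscheme of it vanishes identically. In particular a curve supported on a line $L$ is determined by its local ring at the generic point of $L$. Let $S\supset L$ be a surface that is smooth at this point. Its local ring there is a discrete valuation ring, which has exactly one quotient of length $d$. So $S$ contains exactly one curve $C$ of degree $d$ with support $L$. On the smooth locus of $S$ this curve is the divisor $dL$, with ideal $\ideal{S}+\ideal{L}^d$, and therefore $\ideal{L}^d\subseteq\ideal{C}$ everywhere.

For the same reason, a primitive $d$-line $C$ is locally the divisor $dL$ on a smooth surface. Thus, for $d\ge2$, the sheaf $\lcal=\ideal{L}/(\ideal{C}+\ideal{L}^2)$ is invertible on $L$, and its degree is by definition the type $e$. The powers of the ideal of $L$ filter $\coo_C$ with quotients $\lcal^{\otimes i}$, $0\le i<d$, so that
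\begin{equation}\label{chi}
\chi(\coo_C)=d+e\binom d2 .
\end{equation}

From now on we use the notation of Theorem \ref{main}, and we write $C=C_t$ and $r=a+m$. The line $L$ is covered by the charts $U_0=\{W\ne0\}$ and $U_\infty=\{Z\ne0\}$, with coordinates
\[
(x,y,z)=\Big(\frac XW,\frac YW,\frac ZW\Big),\qquad
(u,v,w)=\Big(\frac XZ,\frac YZ,\frac WZ\Big)=\Big(\frac xz,\frac yz,\frac1z\Big).
\]
In $U_0$ the surface $S_t$ has equation
\[
f=xz^ag-ty,
\]
whose two terms are homogeneous of weights $3r+1$ and $2$. As $f\equiv z^rx-ty$ modulo $(x,y)^2$ and $t\neq0$, the surface is smooth along $L\cap U_0$. Hence $C$ is well defined, and its ideal in $U_0$ is $(x,y)^d+(f)$.

\section{A smooth local equation at infinity}\label{s:primitive}

\begin{prop}\label{primitive}
The curve $C$ is primitive of type $r-1$.
\end{prop}

\begin{proof}
We need a smooth surface containing $C$ in the chart $U_\infty$. We work in the ring $R=k[x,y,z,z^{-1}]/(x,y)^d$, which is graded by weight. It has as a basis the monomials $x^iy^jz^l$ with $l\in\Z$ and $i+j\le d-1$; note that $d-1\le 3r-2$.

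The element $z^ag$ is $z^r$ plus a nilpotent, so it is a homogeneous unit of $R$. Put
\[
\theta=\frac{ty}{z^ag}=\theta_0+x\theta_1,
\]
where $\theta_0$ collects the terms not involving $x$, and $\theta_1$ is obtained by dividing the other terms by $x$. Then $\theta$ and $\theta_0$ have weight $2-3r$, the element $\theta_1$ has weight $1-3r$, and all three are divisible by $y$. Since $x-\theta=f/(z^ag)$, the element
\begin{equation}\label{identity}
(1+\theta_1)(x-\theta)=x-\theta_0-\theta\theta_1
\end{equation}
vanishes on $C\cap U_0\cap U_\infty$.

If a basis monomial $x^iy^jz^l$ has weight $\omega$ and degree $\delta=i+j+l$, then $3\delta=\omega+2i+j$. The monomials of $\theta_0$ have $i=0$, and those of $\theta\theta_1$ have weight $3-6r$. So they satisfy, respectively,
\[
3\delta\le(2-3r)+(3r-2)=0,\qquad 3\delta\le(3-6r)+2(3r-2)<0 .
\]
In both cases $z^{-1}x^iy^jz^l=u^iv^jw^{1-\delta}$ is a polynomial in $u,v,w$, and $j\ge1$. Dividing the right side of \eqref{identity} by $z$, we obtain a polynomial
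\begin{equation}\label{local}
u-v\,Q(u,v,w)\in k[u,v,w]
\end{equation}
that vanishes on $C\cap U_0\cap U_\infty$, hence on $C\cap U_\infty$. It defines a surface that is smooth along $u=v=0$. Thus $C$ is primitive.

On $U_0$ the relation $ty=z^rx$ holds in $\lcal$, so $x$ generates $\lcal$ there. On $U_\infty$ the sheaf $\lcal$ is generated by $v$, by \eqref{local}. As $v=y/z=t^{-1}z^{r-1}x$ on the overlap, $v$ extends to a global section of $\lcal$ whose divisor is $r-1$ times the point $z=0$. So the type is $r-1$.
\end{proof}

\begin{example}
Let $m=2$ and $a=0$, so that $d=5$ and $g=z^2+\alpha x^3z+\beta xyz+\gamma y^3$. Then $\theta_0=tyz^{-2}-t\gamma y^4z^{-4}$ and $\theta_1=-tyz^{-3}(\alpha x^2+\beta y)$, and the surface \eqref{local} is
\[
u=tvw^2-t\gamma v^4w-t^2v^2w^2(\alpha u^2+\beta vw).
\]
\end{example}

\section{Reduction to the terms of highest weight}\label{s:postulation}

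\begin{prop}\label{postulation}
Assume that no nonzero polynomial of degree $d-2$ belongs to $I=(x,y)^{d-1}+(g)$. Then every form of degree at most $a+d-1$ that vanishes on $C$ belongs to $(X,Y)^d$.
\end{prop}

\begin{proof}
Suppose some such form is not in $(X,Y)^d$. Set $W=1$ and discard the monomials in $(x,y)^d$. This leaves a nonzero polynomial $p$ of degree at most $a+d-1$ such that
\[
p\equiv q\,(xz^ag-ty)\mod (x,y)^d
\]
for some $q\in k[x,y,z]$. The monomials of $q$ in $(x,y)^{d-1}$ contribute nothing, so we discard them too. What remains of $q$ is nonzero, because $p\notin(x,y)^d$.

Let $q'\neq0$ be the homogeneous component of $q$ of highest weight, say $\omega$, and let $p'$ be the component of $p$ of weight $\omega+3r+1$. The terms of $tyq$ have weight at most $\omega+2$, so
\[
p'\equiv xz^a\,gq'\mod (x,y)^d .
\]
Let $b\in I$ be obtained from $gq'$ by discarding the monomials in $(x,y)^{d-1}$. Being monic in $z$, the polynomial $g$ is not a zero divisor modulo $(x,y)^{d-1}$, so $b\ne0$. Now $p'$ and $xz^ab$ are congruent modulo $(x,y)^d$, and neither has a monomial in this ideal. Hence $p'=xz^ab$, and
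\[
\deg b\le\deg p-a-1\le d-2 .
\]
Multiplying $b$ by a power of $z$ gives a nonzero element of $I$ of degree $d-2$, a contradiction.
\end{proof}

Since $\ideal{L}^d\subseteq\ideal{C}$, this proves part (ii) of Theorem \ref{main}, while part (i) is Proposition \ref{primitive}.

\section{Curves of genus $P(s,s)$}\label{s:sharp}
Assume that $g$ satisfies the hypothesis of Proposition \ref{postulation}. As $m-1=\frac{d-2}{3}$, the curves $C$ for $a=0,1,2$ are those required by Conjecture \ref{A}. To finish we add to $C$ nothing, a line, or a double line. This step is not new: it is in the introduction of \cite{BLS}, and it is credited to Beorchia and generalized in \cite{Sch24}. We include it for completeness.

\begin{corollary}
Let $a\in\{0,1,2\}$ and $s=d+a$. There is a curve of degree $s$ and arithmetic genus $P(s,s)$ that lies on no surface of degree less than $s$.
\end{corollary}

\begin{proof}
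The line $L'$ given by $Z=W=0$ is disjoint from $L$, and the surface $X^{d+1}Z-Y^{d+1}W=0$ is smooth along $L'$. Let $B$ be the divisor $aL'$ on this surface. We claim that $\chi(\coo_B)=a+d\binom a2$, and that every form of degree less than $s$ vanishing on $B$ belongs to $(Z,W)^a$. This is clear for $a\le1$. For $a=2$, the equation of the surface identifies $\ideal{B}/\ideal{L'}^2$ with a subbundle $\coo_{L'}(-d-2)$ of $\ideal{L'}/\ideal{L'}^2\cong\coo_{L'}(-1)^{\oplus2}$. The quotient is $\coo_{L'}(d)$, so $B$ has type $d$, and the subbundle has no nonzero sections in twists less than $d+2$. The claim follows.

Let $D=C\cup B$, a curve of degree $s$. A form of degree less than $s$ that vanishes on $D$ belongs to $(X,Y)^d\cap(Z,W)^a$. Every monomial of this ideal has degree at least $d+a=s$, so the form is zero. Finally, $C$ has type $a+\frac{d-2}3$ and $\binom a3=0$, so \eqref{chi} and Vandermonde's identity give
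\[
\chi(\coo_D)=d+\binom d3+a\binom d2+a+d\binom a2=s+\binom s3 .
\]
Since $\binom{s+2}3=\binom s3+s^2$, the arithmetic genus of $D$ is $1-s-\binom s3=P(s,s)$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{thebibliography}{9}

\bibitem{BF}
C.~B\u{a}nic\u{a} and O.~Forster, \emph{Multiplicity structures on space curves}, The Lefschetz Centennial Conference, Contemp. Math. \textbf{58}, Amer. Math. Soc., 1986, 47--64.

\bibitem{Beo}
V.~Beorchia, \emph{Bounds for the genus of space curves}, Math. Nachr. \textbf{184} (1997), 59--71.

\bibitem{BLS}
V.~Beorchia, P.~Lella and E.~Schlesinger, \emph{The maximum genus problem for locally Cohen-Macaulay space curves}, Milan J. Math. \textbf{86} (2018), 137--155; arXiv:1806.08731.

\bibitem{Eis}
D.~Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Graduate Texts in Mathematics \textbf{150}, Springer, 1995.

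\bibitem{GP}
L.~Gruson and C.~Peskine, \emph{Genre des courbes de l'espace projectif}, Algebraic Geometry (Troms\o, 1977), Lecture Notes in Math. \textbf{687}, Springer, 1978, 31--59.

\bibitem{Hal}
G.~Halphen, \emph{M\'emoire sur la classification des courbes gauches alg\'ebriques}, J. \'Ecole Polytechnique \textbf{52} (1882), 1--200.

\bibitem{SS}
A.~Sammartano and E.~Schlesinger, \emph{Initial ideals of weighted forms and the genus of locally Cohen-Macaulay curves}, arXiv:2501.00809 (2025).

\bibitem{Sch98}
E.~Schlesinger, \emph{A new proof of a theorem of Beorchia on the genus of space curves}, Math. Nachr. \textbf{194} (1998), 197--203.

\bibitem{Sch24}
E.~Schlesinger, \emph{Multiple lines of maximum genus in $\pso$}, Mediterr. J. Math. \textbf{21} (2024), Paper No.~72; arXiv:2501.02574.

\end{thebibliography}

\end{document}
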